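\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lipc}{\mathrm{Lip}_c}

\begin{document}

\title[Stable Peierls-Nabarro dislocations are straight]{A short proof that bounded stable solutions to the Peierls-Nabarro model are straight dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
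Dong and Gao showed that, for Poisson's ratio $\nu\in(-\frac12,\frac13)$, the bounded stable solutions to the reduced Peierls-Nabarro equation are exactly the straight dislocations. We give a short proof of this theorem. Two integrations by parts bound the second variation at $\eta\,\pt_e u$ by a multiple of $\int|\nabla\eta|^2$, as for the Laplacian. A logarithmic cut-off then shows that no directional derivative of $u$ changes sign. The argument needs no domain variation, BV estimate, interpolation inequality or Harnack inequality. We also compute the anisotropic kernel in closed form, and the endpoints $\nu=-\frac12$ and $\nu=\frac13$ are included.
\end{abstract}

\maketitle

\section{Introduction}

A dislocation is a line defect along which one part of a crystal has slipped against the other. The Peierls-Nabarro (PN) model describes it by two elastic half spaces that interact across the slip plane through a misfit potential $W$. When $W$ depends only on the displacement $u$ along the Burgers vector, equilibrium is expressed by one equation on the slip plane,
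\[
\cL u=-W'(u)\quad\text{in }\bR^2,
\]
where $\cL$ is an anisotropic operator of order one that depends on Poisson's ratio $\nu$. Straight dislocations are the solutions with a 1D profile, $u(x)=\phi(e\cdot x)$. The question is whether a curved dislocation can also be a stable equilibrium.

For $\nu=0$ the operator is the half Laplacian, and \textsc{Cabr\'e and Sol\`a-Morales} \cite{CS05} ruled this out by means of the harmonic extension; see \cite{CaSi,SiV} for the other powers of the Laplacian. For $\nu\in(-\frac12,\frac13)$ it was ruled out by \textsc{Dong and Gao} \cite[Theorem 4.6]{DG}, who work without an extension. They first show that $\cL$ has a positive kernel by studying the periodic solutions of a forced ODE. They then use the method of \textsc{Cinti, Serra, and Valdinoci} \cite{CSV}, in the form given to it by \textsc{Figalli and Serra} \cite{FS} and \textsc{Gui and Li} \cite{GL}; see also \cite{CCS}. In that method, domain variations bound the BV norm by the energy, and a sharp interpolation inequality bounds the energy by the BV norm. An iteration over scales closes the loop and gives the energy growth $R\log^2R$, which is inserted back into the first estimate. \textsc{Gao and Scott} \cite{GS} also rely on BV estimates in their extension to anisotropic crystals. \textsc{Gao, Liu, and Liu} \cite{GLL} gave a spectral proof of rigidity for minimizers and layer solutions that are periodic in the transverse directions.

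For the local equation in the plane there is a much shorter route, through the linearized equation and a cut-off \cite{BCN,GG}. It was adapted to nonlocal operators by \textsc{Ros-Oton and Sire} \cite{RS}, by \textsc{Hamel, Ros-Oton, Sire, and Valdinoci} \cite{HRSV}, and by \textsc{Fazly and Sire} \cite{FaSi}. These works require a kernel with compact support or fast decay, and do not cover $\cL$. The obstacle is visible in the formula for the second variation $Q$ at a cut-off derivative,
\[
Q(\eta\,\pt_eu)=\frac12\iint \pt_eu(x)\,\pt_eu(y)\,\big(\eta(x)-\eta(y)\big)^2K(x-y)\ud x\ud y,
\]
where $K$ is the kernel. If one bounds $\pt_eu$ by a constant, what remains is comparable to $\|\eta\|_{\dot H^{1/2}}^2$, and this is at least $cR$ for every cut-off of the ball $B_R$.

The goal of this paper is to remove that obstacle. We keep the signs and write
\[
\pt_eu(x)\,\pt_eu(y)=-\tfrac12\,\pt_e^x\pt_e^y\big(u(x)-u(y)\big)^2 .
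\]
Moving the two derivatives onto the other factors gives $Q(\eta\,\pt_eu)\le C\int|\nabla\eta|^2$ for every bounded solution; see Proposition \ref{key}. In the plane the right-hand side can be made arbitrarily small, and a single use of stability shows that $\pt_eu$ has one sign. This computation replaces the whole chain of BV and energy estimates, that is, Lemmas 4.1--4.4 and Proposition 4.5 in \cite{DG}. The ODE analysis of the kernel is replaced by an explicit formula, whose sign is that of a quadratic polynomial. The only outside results we use are the existence and uniqueness of the layer on the real line, which \cite{DG} quotes as well, and the Littlewood-Paley description of H\"older spaces.

Several ideas are borrowed. The formula for $Q(\eta\,\pt_eu)$ is the usual ground state representation; see \cite{FrSe} and the similar computations in \cite{HRSV,FaSi}. The use of the interaction between $(\pt_eu)_+$ and $(\pt_eu)_-$, and the passage from monotonicity in all directions to a 1D profile, follow \cite{CSV}. Proposition \ref{key} may be viewed as a linearized counterpart of the domain variation estimates in \cite{CSV} and in the earlier work of \textsc{Savin and Valdinoci} \cite{SV}, where logarithmic cut-offs also appear. The formula for the kernel is the classical inversion of the cosine transform on the circle \cite[Section 3.5]{Sch}. The related link between a dislocation kernel and the convexity of its symbol appears in \cite{DFM}.

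Section \ref{sec2} states the reduced problem and recalls the 1D theory. Section \ref{sec3} computes the kernel and determines its sign. Section \ref{sec4} proves the classification, Theorem \ref{main}. The routine regularity of bounded solutions is checked in Appendix \ref{appA}.

\section{Reduced nonlocal equation on the slip plane}\label{sec2}

In this section we fix the problem; its derivation from 3D elasticity is in \cite[Section 2]{DG} and plays no role below. Put $\beta:=1-\nu>0$, and let $\cL$ be the Fourier multiplier on $\cS(\bR^2)$ with symbol
\[
m(k):=\frac{|k|^3}{\beta k_1^2+k_2^2}.
\]
We study the equation
\begin{equation}\label{eq}
\cL u=-W'(u)\quad\text{in }\bR^2
\end{equation}
with the far field condition
\begin{equation}\label{far}
\lim_{x_1\to\pm\infty}u(x_1,x_2)=\pm1\quad\text{for each }x_2\in\bR .
\end{equation}
No uniformity in $x_2$ is required. The hypotheses on the potential are those of \cite{DG}: for some $\gamma\in(0,1)$,
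\begin{equation}\label{potential}
W\in C_b^{2,\gamma}(\bR),\qquad W>W(\pm1)\ \text{ in }(-1,1),\qquad W''(\pm1)>0 .
\end{equation}
By continuity, they imply $W(-1)=W(1)$.

Write $\omega_\theta:=(\cos\theta,\sin\theta)$ and
\[
q(\theta):=\beta\cos^2\theta+\sin^2\theta,\qquad g:=\frac1q,\qquad\text{so that}\quad m(\rho\,\omega_\theta)=\rho\, g(\theta).
\]
The profile of a straight dislocation with normal $\omega_\alpha$ will solve
\begin{equation}\label{1D}
\Lambda\phi=-q(\alpha)\,W'(\phi)\quad\text{in }\bR,\qquad\phi(\pm\infty)=\pm1,
\end{equation}
where $\Lambda=(-\Delta)^{\frac12}$ is the half Laplacian on the line,
\begin{equation}\label{half}
\Lambda\phi(t)=\frac1\pi\int_0^\infty\frac{2\phi(t)-\phi(t+s)-\phi(t-s)}{s^2}\ud s .
\end{equation}
A solution to \eqref{1D} with $\phi'>0$ is called a \emph{layer solution}. Uniqueness of the profile refers to this class, as it does in the following result, on which \cite{DG} also relies.

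\begin{thm}[{\cite[Theorem 1.2]{CS05}; see also \cite[Theorem 2.4]{CaSi}}]\label{layer}
Let $W$ satisfy \eqref{potential} and let $\alpha\in\bR$. Problem \eqref{1D} has a layer solution if and only if $W'(\pm1)=0$. The layer solution is unique up to translations.
\end{thm}

The condition $W'(\pm1)=0$ says that $\pm1$ are wells of $W$, which is tacitly assumed in \cite{DG}. We need it only for existence.

\section{Explicit formula and positivity for the kernel of $\cL$}\label{sec3}

In this section one computation gives both the kernel of $\cL$ and the action of $\cL$ on 1D profiles. Define
\begin{equation}\label{K}
K(r\omega_\theta):=\frac{h(\theta+\frac\pi2)}{2\pi r^3},\qquad h:=g+g''.
\end{equation}
Since $h$ is smooth and $\pi$-periodic, $K$ is even, smooth away from the origin, and homogeneous of degree $-3$. Hence
\begin{equation}\label{Kbound}
|K(z)|+|z|\,|\nabla K(z)|+|z|^2|D^2K(z)|\le\frac{C}{|z|^3}.
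\end{equation}
We will repeatedly combine this with
\begin{equation}\label{levy}
\int_{\bR^2}\frac{\min\{1,|z|^2\}}{|z|^3}\ud z<\infty .
\end{equation}

\begin{prop}\label{kernel}
For $v\in\cS(\bR^2)$,
\begin{equation}\label{Lint}
\cL v(x)=\frac12\int_{\bR^2}\big(2v(x)-v(x+z)-v(x-z)\big)K(z)\ud z .
\end{equation}
If $\cL$ is extended to $C_b^2(\bR^2)$ by this formula, then for $\phi\in C_b^2(\bR)$,
\begin{equation}\label{plane}
\cL\big[\phi(\omega_\alpha\cdot x)\big]=g(\alpha)\,(\Lambda\phi)(\omega_\alpha\cdot x).
\end{equation}
\end{prop}

\begin{proof}
Insert $v(x)=\phi(\omega_\alpha\cdot x)$ in the right-hand side of \eqref{Lint}, write $z=r\omega_\theta$, and substitute $s=r|\cos(\theta-\alpha)|$. By \eqref{half}, the result is $(\Lambda\phi)(\omega_\alpha\cdot x)$ times
\begin{align*}
\frac14\int_0^{2\pi}h(\theta+\tfrac\pi2)\,|\cos(\theta-\alpha)|\ud\theta
&=\frac12\int_0^\pi(g+g'')(\alpha+\tau)\sin\tau\ud\tau\\
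&=\frac12\Big[g'(\alpha+\tau)\sin\tau-g(\alpha+\tau)\cos\tau\Big]_0^\pi=g(\alpha).
\end{align*}
This is \eqref{plane}. The choice $\phi(t)=e^{i\rho t}$ shows that the integral operator multiplies $e^{ik\cdot x}$ by $m(k)$, and \eqref{Lint} follows by Fourier inversion.
\end{proof}

\begin{prop}\label{positive}
If $\frac23\le\beta\le\frac32$, then $K>0$ almost everywhere.
\end{prop}

\begin{proof}
From $(q')^2=4(q-\beta)(1-q)$ and $q''=2(1+\beta)-4q$ we get
\[
q^3h=q^2-qq''+2(q')^2=-3q^2+6(1+\beta)q-8\beta .
\]
The values of $q$ lie between $1$ and $\beta$. The quadratic on the right is strictly concave, and it equals $3-2\beta$ at $q=1$ and $\beta(3\beta-2)$ at $q=\beta$. So $h>0$ when $\frac23<\beta<\frac32$. When $\beta=\frac23$ or $\beta=\frac32$, we have $h>0$ except possibly at multiples of $\frac\pi2$.
\end{proof}

By \eqref{Kbound}--\eqref{Lint}, $\|\cL\zeta\|_{L^1}\le C\|\zeta\|_{W^{2,1}}$. We may therefore call $u\in L^\infty(\bR^2)$ a \emph{bounded solution} to \eqref{eq} if
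\begin{equation}\label{weak}
\int_{\bR^2}\big(u\,\cL\zeta+W'(u)\,\zeta\big)\ud x=0
\end{equation}
for all $\zeta\in C_c^\infty(\bR^2)$, or equivalently for all $\zeta\in\cS(\bR^2)$. For bounded $C^2$ functions, this is the pointwise equation by Fubini's theorem. The next lemma is standard, and its proof is postponed to Appendix \ref{appA}.

\begin{lem}\label{reg}
If $W\in C^{2,\gamma}_b(\bR)$, then every bounded solution to \eqref{eq} belongs to $C_b^{2,\gamma}(\bR^2)$. The same holds for bounded solutions to $\Lambda\phi=-q(\alpha)W'(\phi)$ on $\bR$.
\end{lem}

\section{Stability forces a 1D profile}\label{sec4}

In this section we classify the bounded stable solutions. Throughout, $\frac23\le\beta\le\frac32$ and $u$ is a bounded solution to \eqref{eq}. Double integrals are over $\bR^2\times\bR^2$, and $\Lipc$ denotes the Lipschitz functions on $\bR^2$ with compact support. We fix a smooth $\chi:\bR\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

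\begin{defn}\label{stable}
The solution $u$ is \emph{stable} if
\[
Q(v):=\int_{\bR^2}\big(\cL v+W''(u)v\big)v\ud x\ge0\quad\text{for all }v\in C_c^2(\bR^2).
\]
\end{defn}

To allow Lipschitz test functions, we use the bilinear form
\[
\cB(v,\zeta):=\frac12\iint\big(v(x)-v(y)\big)\big(\zeta(x)-\zeta(y)\big)K(x-y)\ud x\ud y .
\]
Since $\|f(\cdot+z)-f\|_{L^p}\le2\min\{1,|z|\}\|f\|_{W^{1,p}}$, it follows from \eqref{Kbound} and \eqref{levy} that
\begin{equation}\label{cont}
|\cB(v,\zeta)|\le C\|v\|_{W^{1,\infty}}\|\zeta\|_{W^{1,1}},\qquad|\cB(v,\zeta)|\le C\|v\|_{H^1}\|\zeta\|_{H^1},
\end{equation}
with absolutely convergent integrals. By \eqref{Lint}, $\cB(v,\zeta)=\int v\,\cL\zeta$ for $v\in W^{1,\infty}$ and $\zeta\in C_c^2$. Thus $Q(v)=\cB(v,v)+\int W''(u)v^2$, and this formula extends $Q$ continuously to $H^1$. By mollification, a stable solution satisfies $Q\ge0$ on $\Lipc$.

\subsection{Second variation along a cut-off translation}

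The two results of this subsection do not use stability.

\begin{lem}\label{ground}
Let $e\in\bR^2$ and $w:=\pt_eu$. For every $\eta\in\Lipc$,
\begin{equation}\label{gs}
Q(\eta w)=\frac12\iint w(x)w(y)\big(\eta(x)-\eta(y)\big)^2K(x-y)\ud x\ud y .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{reg}, $w$ is bounded and Lipschitz. Replacing $\zeta$ by $\pt_e\zeta$ in \eqref{weak} and integrating by parts gives the linearized equation
\[
\cB(w,\zeta)+\int_{\bR^2}W''(u)\,w\zeta\ud x=0
\]
for $\zeta\in C_c^\infty$, and hence for $\zeta\in\Lipc$ by \eqref{cont}. With $\zeta=\eta^2w$ we obtain
\[
Q(\eta w)=\cB(\eta w,\eta w)-\cB(w,\eta^2w).
\]
Now apply the identity $(as-bt)^2-(a-b)(as^2-bt^2)=ab(s-t)^2$ with $a=w(x)$, $b=w(y)$, $s=\eta(x)$, $t=\eta(y)$.
\end{proof}

The following estimate is the main step of the paper.

\begin{prop}\label{key}
There is a constant $C$, depending only on $\beta$, such that for all $e\in S^1$ and $\eta\in C_c^\infty(\bR^2)$,
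\[
Q(\eta\,\pt_eu)\le C\|u\|_{W^{1,\infty}}^2\int_{\bR^2}|\nabla\eta|^2\ud x .
\]
\end{prop}

\begin{proof}
To avoid boundary terms, we truncate the kernel. For $0<\eps<\frac12$, let
\[
K_\eps(z):=\big(\chi(\eps|z|)-\chi(|z|/\eps)\big)K(z).
\]
This function is smooth, has compact support, and satisfies \eqref{Kbound} with a constant independent of $\eps$. Put
\[
d:=\eta(x)-\eta(y),\qquad J(x,y):=d^2K_\eps(x-y),
\]
so that $J\in C_c^\infty(\bR^4)$. Let $w=\pt_eu$, and let $\pt_e^x$, $\pt_e^y$ be the derivatives along $e$ in $x$ and in $y$. Since $\pt_e^x\pt_e^y(u(x)-u(y))^2=-2w(x)w(y)$, two integrations by parts give
\begin{equation}\label{ibp}
\frac12\iint w(x)w(y)\,J\ud x\ud y=-\frac14\iint\big(u(x)-u(y)\big)^2\,\pt_e^x\pt_e^yJ\ud x\ud y .
\end{equation}
With $K_\eps$ and its derivatives evaluated at $z=x-y$,
\[
-\pt_e^x\pt_e^yJ=2\,\pt_e\eta(x)\,\pt_e\eta(y)\,K_\eps+2d\,\big(\pt_e\eta(x)+\pt_e\eta(y)\big)\,\pt_eK_\eps+d^2\,\pt_e^2K_\eps .
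\]
Fix $z$ and integrate in $y$. The Cauchy-Schwarz inequality and $\|\eta(\cdot+z)-\eta\|_{L^2}\le|z|\,\|\nabla\eta\|_{L^2}$ yield
\[
\int_{\bR^2}\big|(\pt_e^x\pt_e^yJ)(y+z,y)\big|\ud y
\le\big(2|K_\eps|+4|z|\,|\pt_e K_\eps|+|z|^2|\pt_e^2K_\eps|\big)\|\nabla\eta\|_{L^2}^2
\le\frac{C}{|z|^3}\|\nabla\eta\|_{L^2}^2 .
\]
Moreover, $(u(y+z)-u(y))^2\le4\|u\|_{W^{1,\infty}}^2\min\{1,|z|^2\}$. By \eqref{levy}, the right-hand side of \eqref{ibp} is therefore at most $C\|u\|_{W^{1,\infty}}^2\|\nabla\eta\|_{L^2}^2$. As $\eps\to0$, the left-hand side tends to $Q(\eta w)$, by \eqref{gs} and dominated convergence.
\end{proof}

\subsection{Monotonicity in every direction}

We now use stability, for the only time. We write $f_\pm:=\max\{\pm f,0\}$.

\begin{cor}\label{sign}
If $u$ is stable and $e\in S^1$, then $\pt_eu\ge0$ in $\bR^2$ or $\pt_eu\le0$ in $\bR^2$.
\end{cor}

\begin{proof}
For $v\in\Lipc$ we have $|v|\in\Lipc$, and hence
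\begin{equation}\label{abs}
0\le Q(|v|)=Q(v)+4\cB(v_+,v_-)=Q(v)-4\iint v_+(x)\,v_-(y)\,K(x-y)\ud x\ud y .
\end{equation}
For $R\ge2$, let $\eta_R(x):=\chi(\log|x|/\log R)$, with $\eta_R(0):=1$. It is smooth, equals $1$ in $B_R$, vanishes outside $B_{R^2}$, and satisfies
\[
\int_{\bR^2}|\nabla\eta_R|^2\ud x\le\frac{C}{\log^2R}\int_R^{R^2}\frac{\ud r}{r}=\frac{C}{\log R}.
\]
Take $v=\eta_R\,\pt_eu$ in \eqref{abs}. By Proposition \ref{key},
\[
\int_{B_R}\int_{B_R}(\pt_eu)_+(x)\,(\pt_eu)_-(y)\,K(x-y)\ud x\ud y\le\frac{C\|u\|_{W^{1,\infty}}^2}{\log R}.
\]
Let $R\to\infty$. Since $K>0$ almost everywhere by Proposition \ref{positive}, one of the continuous functions $(\pt_eu)_\pm$ vanishes identically.
\end{proof}

\subsection{Classification of the bounded stable solutions}

We can now prove the theorem of Dong and Gao, with the endpoints of the range of $\beta$ added.

\begin{thm}\label{main}
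Let $\beta=1-\nu\in[\frac23,\frac32]$ and let $W$ satisfy \eqref{potential}. A function $u$ is a bounded stable solution to \eqref{eq}--\eqref{far} if and only if
\[
u(x)=\phi(e\cdot x),\qquad e=(\cos\alpha,\sin\alpha),\quad\alpha\in(-\tfrac\pi2,\tfrac\pi2),
\]
where $\phi$ is a layer solution to
\[
(-\Delta)^{\frac12}\phi=-(\beta\cos^2\alpha+\sin^2\alpha)\,W'(\phi)\quad\text{in }\bR,\qquad\phi(\pm\infty)=\pm1 .
\]
In particular, every such $u$ has a monotone 1D profile and satisfies $|u|<1$. For each $\alpha$, the profile $\phi$ is unique up to translations, and it exists exactly when $W'(\pm1)=0$.
\end{thm}

\begin{proof}
Step 1. A bounded stable solution is 1D. By \eqref{far}, there is a point $x_0$ with $\nabla u(x_0)\ne0$. Let $e=\omega_\alpha$ be the direction of $\nabla u(x_0)$. For $\delta>0$, the derivatives of $u$ along $\delta e\pm e^\perp$ are positive at $x_0$, so they are nonnegative everywhere by Corollary \ref{sign}. Letting $\delta\to0$ gives $\pt_{e^\perp}u\equiv0$, and then $\pt_eu\ge0$. Thus $u(x)=\phi(e\cdot x)$, where $\phi\in C_b^{2,\gamma}(\bR)$ is nondecreasing and not constant.

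Step 2. The profile is a layer solution. By \eqref{plane}, $\Lambda\phi=-q(\alpha)W'(\phi)$. Since $\phi'\in C_b^{1,\gamma}$, we may differentiate under the integral in \eqref{half} to get $\Lambda\phi'=-q(\alpha)W''(\phi)\phi'$. At a zero of $\phi'$, the right-hand side would vanish and the left-hand side would be negative. Hence $\phi'>0$. By \eqref{far}, $\phi(x_1\cos\alpha)\to\pm1$ as $x_1\to\pm\infty$. This forces $\cos\alpha>0$ and $\phi(\pm\infty)=\pm1$, and so $|u|<1$.

Step 3. The converse. Let $|\alpha|<\frac\pi2$ and let $\phi$ be a layer solution to \eqref{1D}. By Lemma \ref{reg} and \eqref{plane}, $u(x)=\phi(e\cdot x)$ solves \eqref{eq}, and \eqref{far} holds because $\cos\alpha>0$. The function $w=\pt_eu$ is positive and $C^1$, so every $v\in C_c^2(\bR^2)$ equals $\eta w$ with $\eta=v/w\in\Lipc$. Then $Q(v)\ge0$ by \eqref{gs}, so $u$ is stable.

The existence and uniqueness of $\phi$ are given by Theorem \ref{layer}.
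\end{proof}

\begin{rem}
In \cite{DG} the symmetry is also stated for $\bar u(\bar x):=u(\sqrt\beta\,\bar x_1,\bar x_2)$. This function solves $\bar\cL\bar u=-\beta^{-1/2}W'(\bar u)$, where $\bar\cL\bar u(\bar x)=\beta^{-1/2}(\cL u)(\sqrt\beta\,\bar x_1,\bar x_2)$. The change of variables multiplies the second variation by $\beta^{-1}$. It preserves \eqref{far}, the range of $u$, and the property of having a monotone 1D profile. So Theorem \ref{main} covers that formulation as well.
\end{rem}

\begin{rem}
Step 1 uses \eqref{far} only to exclude constants, and it does not use the wells of $W$. Nor is the order of the operator important. Lemma \ref{ground}, Proposition \ref{key}, Corollary \ref{sign} and Step 1 apply to every nonconstant stable solution $u\in C_b^2(\bR^2)$, provided that the kernel $K\in C^2(\bR^2\setminus\{0\})$ in \eqref{Lint} is even, positive almost everywhere, and satisfies
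\[
\int_{\bR^2}\min\{1,|z|^2\}\big(K+|z|\,|\nabla K|+|z|^2|D^2K|\big)\ud z<\infty
\]
in place of \eqref{Kbound} and \eqref{levy}. This includes $K(z)=a(z/|z|)\,|z|^{-2-2s}$ for every $s\in(0,1)$ and every positive even $a\in C^2(S^1)$.
\end{rem}

\appendix

\section{Regularity of bounded solutions}\label{appA}

Define $\psi\in\cS(\bR^2)$ by $\hat\psi(k)=\chi(|k|)-\chi(2|k|)$, with $\chi$ as in Section \ref{sec4}, and write $\psi_j(x):=2^{2j}\psi(2^jx)$. We use the following textbook fact \cite[Section 1.4]{Gr}. If $f\in L^\infty$ and $\|\psi_j*f\|_{L^\infty}\le C2^{-j(l+\gamma)}$ for all $j\ge1$, where $l\ge0$ is an integer and $0<\gamma<1$, then $f$ agrees almost everywhere with a function in $C_b^{l,\gamma}$.

\begin{proof}[Proof of Lemma \ref{reg}]
The symbol $m$ is smooth and positive on the support of $\hat\psi$. Hence $\hat\Psi:=\hat\psi/m$ defines a Schwartz function $\Psi$, all of whose moments vanish. Put $\Psi_j(x):=2^{2j}\Psi(2^jx)$. By homogeneity $\psi_j=2^{-j}\cL\Psi_j$, so \eqref{weak} gives
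\[
\psi_j*u=-2^{-j}\,\Psi_j*W'(u).
\]
Since $W'(u)$ is bounded, the right-hand side is $O(2^{-j})$, and $u\in C_b^{0,\gamma}$. Suppose that $u\in C_b^{l,\gamma}$ with $l=0$ or $l=1$. Then $W'(u)\in C_b^{l,\gamma}$. Taylor's formula and the vanishing moments give $\|\Psi_j*W'(u)\|_{L^\infty}\le C2^{-j(l+\gamma)}$, and therefore $u\in C_b^{l+1,\gamma}$. Two such steps prove the lemma on $\bR^2$. On $\bR$, the same argument applies with the symbol $|k|$.
\end{proof}

\end{document}
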